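\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\title{Finite time thermodynamics for a quantum dot\\ beyond the master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least work needed to move a fermionic level between two energies
in a finite time $\tau$, using the exact dynamics of the level and a wide-band
lead. The coupling and the speed and amplitude of the driving are arbitrary.
We prove that an optimal protocol exists and that it has no finite jumps. It
consists of a continuous part and of inverse square root singularities of equal
strength at the two ends. The squared strength gives the rate at which the
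minimum work decreases with $\tau$, and is nonzero for an open dense set of
durations. At weak coupling the minimum work differs from its master equation
value by at most a constant times the level width. For short times we find the
optimal protocol explicitly. It saves an amount of work of order
$\tau^2\ln^2\tau$, of which protocols of bounded amplitude capture a vanishing
fraction.
\end{abstract}

\section{Introduction}

The second law fixes the work required by an infinitely slow transformation.
The additional price of finishing in a given time is the subject of finite time
thermodynamics~\cite{ftt}. For small systems with Markovian dynamics this price
is by now well understood, and the protocols that minimize it have a
characteristic shape. They jump at the beginning and at the end of the
process~\cite{schmiedl}, they may contain impulses when inertia is
present~\cite{gomez}, and for rapid driving they generically reduce to two jumps
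separated by a plateau~\cite{blaber,rapid}.

For quantum dots the basic result is due to Esposito, Kawai, Lindenberg and Van
den Broeck~\cite{eklv}. They found the optimal way of moving a single level
whose occupation obeys a master equation, and showed that it involves two
jumps. They also pointed out that the master equation cannot resolve the time
scale on which these jumps occur. Later studies of work
fluctuations~\cite{solon,kurokawa} and of effective two-level
systems~\cite{effective} remain within the Markovian description. Beyond it,
results are available in special regimes. Rolandi and
Perarnau-Llobet~\cite{rolandi} optimized both the level and the coupling of a
strongly coupled dot, to leading order in slow driving. In linear response,
singular behavior at the ends has been found for protocols that minimize the
mean work~\cite{naze} or, in boundary critical systems, its
variance~\cite{xia}. Tokieda~\cite{tokieda} found numerically that
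impulse-like protocols are nearly optimal at short times for two-level systems
in a bosonic bath, and that a master equation can miss the optimum even at weak
coupling.

Here we treat the optimization problem of Ref.~\cite{eklv} with the full
quantum dynamics of the dot and the lead. Three questions arise, which to our
knowledge have remained open: whether an optimal protocol exists, what becomes
of the jumps, and whether arbitrarily fast driving can beat the master equation
optimum at weak coupling. We answer them without expanding in the speed or the
amplitude of the driving, and we solve the problem explicitly for short times.
The statements are collected in Section~\ref{results}.

\section{The model}

We set $\hbar=k_BT=1$, with $T>0$, and measure energies from the Fermi level.
The dot and the lead are described by the wide-band resonant level Hamiltonian
\begin{equation}
H(t)=\epsilon(t)d^\dagger d+\int\md\omega\,\omega\,b_\omega^\dagger b_\omega
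+\sqrt{\frac{\Gamma}{2\pi}}\int\md\omega\,
(d^\dagger b_\omega+b_\omega^\dagger d),
\end{equation}
with a constant tunneling rate $\Gamma>0$. For $t<0$ the level is at
$\epsilon_0$ and the coupled system is in equilibrium. For $t>\tau$ the level
is at $\epsilon_1\neq\epsilon_0$. The protocol enters the dynamics through its
phase,
\begin{equation}
\phi(t)=\int_0^t\epsilon(t')\,\md t',\qquad z=\me^{-\mi\phi},\qquad
\Delta_s(t)=\phi(t)-\phi(t-s).
\end{equation}
Let $f(\omega)=1/(\me^\omega+1)$ and
$\hat v(\omega)=(2\pi)^{-1/2}\int\me^{\mi\omega t}v(t)\md t$. The Heisenberg
equations are linear, and their well-known solution~\cite{jauho} gives the
occupation
\begin{equation}\label{p}
p(t)=\int f(\omega)|\hat u_t(\omega)|^2\md\omega,\qquad
u_t(t')=\sqrt\Gamma\,\me^{-\Gamma(t-t')/2}z(t')\,\mathbf 1_{t'<t}.
\end{equation}
We insert $\int f\me^{\mi\omega s}\md\omega/2\pi
=\frac12\delta(s)-\frac{\mi}{2}\mathrm P(1/\sinh\pi s)$ and differentiate. For
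$m=\frac12-p$ this yields
\begin{equation}\label{kinetic}
\dot m=\Gamma(I-m),\qquad I(t)=\int_0^\infty k(s)\sin\Delta_s\,\md s,\qquad
k(s)=\frac{\me^{-\Gamma s/2}}{\sinh\pi s}.
\end{equation}
The master equation is obtained by replacing $I(t)$ with
$\frac12-f(\epsilon(t))$.

Both $k$ and $\kappa=-k'=k(\Gamma/2+\pi\coth\pi s)$ are positive, decreasing and
exponentially small at large $s$. The differences $k-1/\pi s$ and
$\kappa-1/\pi s^2$ are bounded. For a static level at energy $\omega$, both $I$
and $m$ equal $M(\omega)=\int_0^\infty k\sin\omega s\,\md s$, so the initial
occupation is $p_0=\frac12-M(\epsilon_0)$. The integral and the total variation
of $(1-\me^{-\Gamma s/2})/\sinh\pi s$ are $O(\Gamma)$, and therefore
\begin{equation}\label{Mf}
\left|M(\omega)-\tfrac12+f(\omega)\right|\le\frac{C\Gamma}{1+|\omega|}.
\end{equation}
Throughout, $C$ is a constant that may change from line to line.

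No protocol can empty or fill the dot in a finite time. Indeed, $u_t$ is a unit
vector and $|\langle u_0,u_t\rangle|=\me^{-\Gamma t/2}$ for $t\ge0$. The
Lorentzian $|\hat u_0|^2$ has weight at most $\Gamma/\pi\Omega$ outside the band
$|\omega-\epsilon_0|<\Omega$. For $\Omega=2\Gamma\me^{\Gamma t}$, the part of
$\hat u_t$ inside the band thus has norm at least $\frac12\me^{-\Gamma t/2}$. By
Eq.~(\ref{p}), $p$ and $1-p$ are both at least
$\frac14\me^{-\Gamma t}f(|\epsilon_0|+\Omega)$. Hence
\begin{equation}\label{pauli}
|m(t)|\le\tfrac12-\delta\qquad(t\le\tau+2),
\end{equation}
where $\delta>0$ depends only on upper bounds for $\Gamma$, $\Gamma\tau$ and
$|\epsilon_0|$.

\section{Thermodynamic quantities}

Since only the level is driven, the work done on the total system is
unambiguous at any coupling,
\begin{equation}\label{W1}
\W=\int\dot\epsilon\,p\,\md t
=\epsilon_1p(\tau)-\epsilon_0p_0-\int_0^\tau\epsilon\,\dot p\,\md t .
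\end{equation}
Let $W(\tau)$ be its infimum over smooth protocols. A sudden quench costs
$W_q=(\epsilon_1-\epsilon_0)p_0\ge W(\tau)$.

To express the work through the phase, we introduce
\begin{equation}
A(t)=\int_0^\infty k\,(1-\cos\Delta_s)\,\md s,\qquad
B(t)=\int_0^\infty\kappa\,(1-\cos\Delta_s)\,\md s .
\end{equation}
Taking $t-s$ as the integration variable in $A$ and differentiating, one finds
$\epsilon I=\dot A+B$. For any $t_1\ge\tau$, Eqs.~(\ref{kinetic}) and
(\ref{W1}) then give
\begin{equation}\label{W2}
\W=\epsilon_1p(t_1)-\epsilon_0p_0+\Gamma[A(t_1)-A(0)]
+\Gamma\int_{-\infty}^{t_1}(B-m\dot\phi)\,\md t .
\end{equation}
The integrand vanishes for $t<0$ and decays exponentially as $t\to\infty$. Up
to a constant that is independent of the protocol and of $\tau$,
\begin{equation}\label{W3}
\W=\mathrm{const}+\Gamma\int_{-\infty}^\infty(B-m\dot\phi)\,\md t .
\end{equation}
On short time scales $\int B\,\md t$ reduces to $\frac12[z]^2$, where
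\begin{equation}
[v]^2=\int|\omega||\hat v|^2\md\omega
=\frac1{2\pi}\iint\frac{|v(t)-v(t')|^2}{(t-t')^2}\,\md t\,\md t'
\end{equation}
is the squared seminorm of the Sobolev space $H^{1/2}$. This functional also
governs the noise of voltage pulses~\cite{levitov}, and it is the energy of
half-harmonic maps~\cite{dalio,hyder}.

Since the optimum may be unbounded, we enlarge the set of protocols. Let
$\A_\tau$ consist of the continuous phases with $\phi=\epsilon_0t$ for $t\le0$,
$\dot\phi=\epsilon_1$ for $t>\tau$, and
\begin{equation}
\E=\int_{-1}^{\tau+1}B\,\md t<\infty .
\end{equation}
The last condition says that $\phi$ is locally in $H^{1/2}$. From
$\int_0^\infty k^2/\kappa\,\md s\le1/2\pi$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{IB}
I^2\le B/\pi .
\end{equation}
Thus $\dot m$ is locally square integrable, and Eq.~(\ref{W2}) with
$t_1=\tau+1$ defines $\W$ on $\A_\tau$ once $m\dot\phi$ is integrated by parts.
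This functional is continuous under simultaneous uniform and local $H^{1/2}$
convergence. Smooth protocols are dense in this sense: subtract a smooth phase
with the same values outside $[0,\tau]$, contract the remainder slightly toward
$\tau/2$, and smooth it by convolution. The infimum over $\A_\tau$ is therefore
still $W(\tau)$. By the same approximation, Eq.~(\ref{W1}) holds whenever
$\epsilon\in L^r(0,\tau)$ with $r>1$.

\section{Minimizing work}

\subsection{General approach}\label{general}

The functional (\ref{W3}) is not convex, and its second term has no definite
sign. Moreover, the phase can slip by $2\pi$ in an arbitrarily short time at a
finite cost in $\E$, so a minimizing sequence need not converge uniformly. Both
difficulties are overcome by the margin $\delta$ in Eq.~(\ref{pauli}).

We need two inequalities. For $v$ of compact support, Parseval's identity and
Eq.~(\ref{Mf}) give
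\begin{equation}\label{D}
D[v]\equiv\frac12\int\md t\int_0^\infty\!\kappa\,|v(t)-v(t-s)|^2\md s
=\int\omega M|\hat v|^2\md\omega,\qquad [v]^2\le2D[v]+C\|v\|_2^2 .
\end{equation}
Next, let $|v|\le1$, with $v$ equal to one constant outside a bounded interval,
and let $\chi$ be real. The Cauchy--Schwarz inequality in Fourier space gives
$|\int\chi\bar v\dot v\,\md t|\le[\chi v][v]$, so that
\begin{equation}\label{dual}
\left|\int\chi\,\mathrm{Im}(\bar v\dot v)\,\md t\right|
\le\|\chi\|_\infty[v]^2+[\chi][v].
\end{equation}

We first bound $\E$. Let $\zeta$ equal $1$ on $[0,\tau]$ and fall linearly to
zero at $-1$ and $\tau+1$, and put $\tau_+=\tau+1$. By Eq.~(\ref{D}),
$[\zeta z]^2\le2\E+C\tau_+$. In Eq.~(\ref{dual}) take $v=\zeta z$, and take for
$\chi$ the function $m$, cut off in the same way one time unit further out. By
Eq.~(\ref{IB}),
$[\chi]^2\le\|\chi\|_2\|\dot\chi\|_2\le C\tau_+^{1/2}(\E+\tau_+)^{1/2}$.
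Equation~(\ref{pauli}) and Young's inequality then give
\[
\int\zeta^2m\dot\phi\,\md t\le(1-2\delta)\E+C\tau_+^{1/4}(\E+\tau_+)^{3/4}
\le(1-\delta)\E+C\tau_+ .
\]
With Eq.~(\ref{W2}) this shows that $\W\ge\delta\Gamma\E-C$. In particular,
\begin{equation}\label{apriori}
\Gamma\E\le C\qquad\text{whenever }\W\le W_q .
\end{equation}
This constant depends only on upper bounds for $\Gamma$, $\Gamma\tau$,
$|\epsilon_0|$ and $|\epsilon_1|$. From now on, except in Section~\ref{weak}, we
fix $\Gamma$, $\epsilon_0$ and $\epsilon_1$, and constants are uniform for
$0<\tau\le\tau_{\max}$, with $\tau_{\max}$ arbitrary.

We now rule out phase slips. Let $\phi$ minimize the work either in $\A_\tau$
or under a constraint $|\epsilon|\le\Lambda$, where
$\Lambda\ge\max|\epsilon_{0,1}|$. Take an interval $J=[a,b]\subset[0,\tau]$ of
length $\ell\le1$. Define a competitor $\tilde\phi$ by keeping $z$ unchanged
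outside $J$, and moving from $z(a)$ to $z(b)$ at constant speed along the
shortest arc. This respects the constraint. Let $E_J$ and $\tilde E_J$ be the
contributions to $\int B\,\md t$ and $\int\tilde B\,\md t$ from pairs $(t,t-s)$
with at least one member in $J$. We claim that
\begin{equation}\label{compare}
E_J\le C(\tilde E_J+\ell^{1/4}),
\end{equation}
with $C$ independent of $\Lambda$. To prove this we may assume
$\tilde E_J\le E_J$, so that both are bounded. By minimality and
Eq.~(\ref{W3}),
\begin{equation}\label{difference}
E_J-\tilde E_J\le\int m(\epsilon-\tilde\epsilon)\,\md t
+\int(m-\tilde m)\tilde\epsilon\,\md t .
\end{equation}
The ratio $w=z/\tilde z$ equals $1$ outside $J$, and by Eq.~(\ref{D}),
$[w]^2\le2(E_J^{1/2}+\tilde E_J^{1/2})^2+C\ell$.

For the first integral in Eq.~(\ref{difference}), use Eq.~(\ref{dual}) with
$v=w$. Take $\chi=m$ on $J$, its mirror image on $[b,b+\ell]$, and $\chi=m(a)$
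elsewhere. Then $[\chi]^2\le C\ell\int_J\dot m^2\md t\le C\ell$, and the
integral is at most
$(1-2\delta)(E_J^{1/2}+\tilde E_J^{1/2})^2+C\ell^{1/2}$.

For the second, note that
$|\sin\Delta_s-\sin\tilde\Delta_s|\le|w(t)-w(t-s)|$. The right-hand side is
supported on a set of measure at most $2\ell$, and its $L^2$ norm is at most
$C\min(\ell,s)^{1/2}\le C(\ell s)^{1/4}$. Hence the $L^1$ and $L^2$ norms of
$I-\tilde I$ are $O(\ell^{1/4})$. By Eq.~(\ref{kinetic}), so are those of
$m-\tilde m$ and of its derivative. Equation~(\ref{dual}) with
$v=\zeta\tilde z$ and $\chi=m-\tilde m$ bounds the part of the integral weighted
by $\zeta^2$. In the remainder $\tilde\epsilon=\epsilon_1$ and the $L^1$ bound
applies. The second integral is thus $O(\ell^{1/4})$. Since $1-2\delta<1$,
Eq.~(\ref{compare}) follows.

This comparison leads to a growth estimate of the kind introduced by Morrey.
Write $B_-=B$, and let $B_+$ be defined like $B$ with $\Delta_{-s}$ in place of
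$\Delta_s$. Then $E_J\le\int_J(B_-+B_+)\md t\le2E_J$. Moreover,
\begin{equation}\label{competitor}
\begin{split}
\tilde E_J&\le C\ell\,[B_-(a)+B_+(b)]+C|z(b)-z(a)|^2,\\
|z(b)-z(a)|^2&\le C\ell\,[B_\pm(a)+B_\pm(b)] .
\end{split}
\end{equation}
The first line follows by comparing $\tilde z(t)$, $t\in J$, with a point
outside $J$ through the intervening endpoint, and using that $\kappa$ decreases.
The second holds for either sign. It follows by comparing $z(a)$ and $z(b)$ with
the points of an adjacent interval of length $\ell$, where
$\kappa\ge1/C\ell^2$.

Fix $t_0\in[0,\tau]$. For $r<r_0=\frac12\min(\tau,1)$ let
$J_r=[t_0-r,t_0+r]\cap[0,\tau]$ and $F(r)=\int_{J_r}(B_-+B_+)\md t$. At most one
endpoint of $J_r$ is $0$ or $\tau$, and $B_-(0)$ and $B_+(\tau)$ are constants.
The values of $B_\pm$ at any other endpoint are bounded by $F'(r)$. Choosing the
sign in Eq.~(\ref{competitor}) accordingly, we get
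$F\le C_1(rF'+r^{1/4})$ for almost every $r$, where we may take $C_1\ge8$. With
$2\theta_0=1/C_1$ this integrates to
\[
F(r)\le(r/r_0)^{2\theta_0}\,[F(r_0)+8r_0^{1/4}].
\]
The variance of $z$ over $J_r$ is at most $CF(r)$. By Campanato's
theorem~\cite{campanato}, a variance of order $r^{2\theta_0}$ on all such
intervals implies H\"older continuity with exponent $\theta_0$. The bound
passes from $z$ to its continuous phase. In terms of the scaled seminorm
$|v|_\theta=\sup_{t,t'\in[0,\tau]}|v(t)-v(t')|(\tau/|t-t'|)^\theta$, it reads
\begin{equation}\label{holder}
|\phi|_{\theta_0}^2\le C(E_{[0,\tau]}+\tau^{1/4})\le C .
\end{equation}

Existence now follows. For each $\Lambda$ a constrained minimizer exists, by the
Arzel\`a--Ascoli theorem and dominated convergence, and its work tends to
$W(\tau)$ as $\Lambda\to\infty$. By Eq.~(\ref{holder}), a subsequence of these
phases converges uniformly, together with $I$, $m$ and $A$. By Fatou's lemma
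$\E$ cannot increase in the limit. The limit therefore lies in $\A_\tau$ and is
optimal.

To find the equation that it obeys, note that a variation of $I$ changes $m$ in
such a way that $\int\epsilon\,\delta m\,\md t=\int\lambda\,\delta I\,\md t$,
where
\begin{equation}
\lambda(t)=\Gamma\int_0^\infty\me^{-\Gamma s}\epsilon(t+s)\,\md s
=\Gamma^2\int_0^\infty\me^{-\Gamma s}[\phi(t+s)-\phi(t)]\,\md s .
\end{equation}
The first variation of Eq.~(\ref{W3}) under $\phi\to\phi+\xi$ is thus
\begin{equation}\label{variation}
\frac{\delta\W}{\Gamma}=\int\md t\int_0^\infty
[\kappa\sin\Delta_s-\lambda(t)k\cos\Delta_s][\xi(t)-\xi(t-s)]\,\md s
-\int m\dot\xi\,\md t .
\end{equation}
Since $\dot\xi$ is arbitrary in $(0,\tau)$, every optimal protocol satisfies
\begin{equation}\label{EL}
\begin{split}
m(t)=\int_t^\infty\!\md t'\int_{-\infty}^t\!\md t''\,
\big\{&\kappa(t'-t'')\sin[\phi(t')-\phi(t'')]\\
&-\lambda(t')k(t'-t'')\cos[\phi(t')-\phi(t'')]\big\}.
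\end{split}
\end{equation}
By Eq.~(\ref{holder}) the integral converges absolutely and is continuous in
$t$, so the equation also holds at $t=\tau$. There
$\lambda(t')=\dot\phi(t')=\epsilon_1$, the integrand is
$-\partial_{t'}\{k\sin[\phi(t')-\phi(t'')]\}$, and the right-hand side equals
$I(\tau)$. An optimal process thus ends with vanishing current,
\begin{equation}\label{current}
\dot p(\tau)=0 .
\end{equation}

\subsection{The initial and final singularities}\label{edges}

Let $\phi$ be optimal. Put $\alpha=\phi(\tau)-\epsilon_0\tau$ and
$\phi_1(t)=\phi(\tau)+\epsilon_1(t-\tau)$. We split
\begin{equation}
\phi=\phi_{\rm ref}+\psi,\qquad
\phi_{\rm ref}=[1-\sigma(t/\tau)]\,\epsilon_0t+\sigma(t/\tau)\,\phi_1(t),
\end{equation}
where $\sigma$ is a fixed smooth step from $0$ to $1$ on $[\frac13,\frac23]$.
Then $\psi$ vanishes outside $[0,\tau]$. Let $|\partial_t|$ denote
multiplication by $|\omega|$ in Fourier space. For $\xi$ of compact support,
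Eq.~(\ref{variation}) becomes
\begin{equation}\label{split}
\delta\W=\Gamma\int\xi\,(|\partial_t|\psi-g)\,\md t,\qquad g=g_a+g_b+g_c,
\end{equation}
with
\begin{align}
g_a&=\int_0^\infty k\,[\dot\phi_{\rm ref}(t+s)-\dot\phi_{\rm ref}(t-s)]\,\md s,\\
g_b&=\int_0^\infty k\,[\lambda(t)\cos\Delta_s-\lambda(t+s)\cos\Delta_{-s}]\,\md s
-\Gamma(I-m)\nonumber\\
&\quad-\int_{-\infty}^\infty\Big[\kappa(|s|)-\frac1{\pi s^2}\Big]
[\psi(t)-\psi(t-s)]\,\md s,\\
g_c&=\int_{-\infty}^\infty\kappa(|s|)\,(\Delta_s-\sin\Delta_s)\,\md s .
\end{align}
Hence $|\partial_t|\psi=g$ in $(0,\tau)$. Written for $\dot\psi$, this is the
airfoil equation
\begin{equation}\label{airfoil}
\frac1\pi\,\mathrm P\!\int_0^\tau\frac{\dot\psi(t')}{t-t'}\,\md t'=g(t),\qquad
\int_0^\tau\dot\psi\,\md t=0 .
\end{equation}
For $1<r<2$, the transform on the left is a bounded map of $L^r(0,\tau)$ onto
itself, with kernel spanned by $[t(\tau-t)]^{-1/2}$~\cite{tricomi}. If
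$g\in L^r$, Eq.~(\ref{airfoil}) thus has a unique solution in $L^r$. Its
primitive is in $H^{1/2}$ and must equal $\psi$, because the difference $v$ is
supported in $[0,\tau]$ and obeys $|\partial_t|v=0$ there, so that $[v]=0$.
Writing $\|\cdot\|_{(r)}$ for the $L^r$ norm on $[0,\tau]$ with measure
$\md t/\tau$, H\"older's inequality gives
\begin{equation}\label{inverse}
|\phi|_{1-1/r}\le C(\tau\|g\|_{(r)}+\tau+|\alpha|).
\end{equation}

We use this to improve the exponent in Eq.~(\ref{holder}). Suppose that
$N=|\phi|_\theta\le C$ for some $\theta<\frac12$, and put $L=\ln(2+1/\tau)$.
Then $\alpha$ and $\lambda$ are bounded. On the whole line, $\phi$ and $\lambda$
change over a time $s$ by at most $C\mu(s)$, where
$\mu(s)=N\min(1,s/\tau)^\theta+s$. It follows that $|g_b|\le C(1+NL)$. In $g_a$,
for $t\in[0,\tau]$, the bracket equals $\epsilon_1-\epsilon_0$ when $s>\tau$,
so
\begin{equation}\label{ga}
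\Big|g_a-\frac{\epsilon_1-\epsilon_0}{\pi}L\Big|+\tau|\dot g_a|
\le C(1+|\alpha|/\tau).
\end{equation}
In particular $\tau g_a$ and $\tau g_b$ are bounded. For $g_c$ we use
$\|\Delta_s\|_{(2)}^2\le C|s|/\tau$ for $|s|\le\tau$. This follows from
$[\zeta z]\le C$ when $|s|/\tau$ is so small that $|\Delta_s|\le\pi$, and from
the boundedness of $\Delta_s$ otherwise. Interpolating with
$|\Delta_s|\le C(|s|/\tau)^\theta$, we obtain
\[
\tau\|g_c\|_{(r)}\le\tau\int\kappa(|s|)\,\|\Delta_s\|_{(3r)}^3\,\md s
\le C+C\int_0^1x^{3\theta+(1-2\theta)/r-2}\,\md x .
\]
This is finite when $1-1/r<\theta/(1-2\theta)$, which also shows that $g_c$ is
well defined. By Eq.~(\ref{inverse}), $\theta$ may now be replaced by any
exponent below $\min\{\theta/(1-2\theta),\frac12\}$. Each such step lowers
$1/\theta$ by nearly $2$, until the limit $\frac12$ intervenes. Hence
\begin{equation}\label{half}
|\phi|_\theta\le C_\theta\qquad\text{for every }\theta<\tfrac12 .
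\end{equation}

From here on we take $\theta=\frac25$ and $N=|\phi|_{2/5}$. Under a shift of $t$
by $h\le\tau$, the factors multiplying the kernels in $g_b$ and $I$ change by at
most $C\min\{\mu(h),\mu(|s|)\}$. The factor in $g_c$ changes by at most
$\mu(|s|)^2$ times this amount. Splitting the integrals at $|s|=h$, we find
that $g_b$ changes by at most $C\mu(h)\ln(2+1/h)$, and $g_c$ by at most
$C(1+N^3/\tau)(h/\tau)^{1/5}$. Together with Eq.~(\ref{ga}), this gives
\begin{equation}\label{gbound}
\sup_{[0,\tau]}\Big|g-\frac{\epsilon_1-\epsilon_0}{\pi}L\Big|+|g|_{1/5}
\le C\Big(1+NL+\frac{|\alpha|+N^3}{\tau}\Big).
\end{equation}

We can now solve Eq.~(\ref{airfoil}). Put $t=\frac\tau2(1+\cos\vartheta)$ and
expand $g=\sum_{n\ge0}g_n\cos n\vartheta$. By Privalov's theorem~\cite{zygmund},
conjugation is bounded on periodic H\"older functions of exponent less than
one. The series $g^\sharp=\sum_{n\ge1}g_n\sin n\vartheta$ is therefore
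continuous, is bounded by $C|g|_{1/5}$, and vanishes at $\vartheta=0,\pi$. The
transform in Eq.~(\ref{airfoil}) sends $\sin n\vartheta$ to $\cos n\vartheta$,
$\cot\vartheta$ to $-1$, and $1/\sin\vartheta$ to $0$. The solution with zero
integral is thus
\begin{equation}\label{psidot}
\dot\psi=g^\sharp-\frac{g_0\cos\vartheta+g_1/2}{\sin\vartheta}.
\end{equation}
In terms of the level energy,
\begin{equation}\label{shape}
\epsilon(t)=\epsilon_{\rm reg}(t)
+\frac{c_0(\tau-t)+c_1t}{\sqrt{\tau\,t\,(\tau-t)}},\qquad 0<t<\tau,
\end{equation}
where $c_0=\frac12\sqrt\tau\,(g_0-g_1/2)$ and
$c_1=-\frac12\sqrt\tau\,(g_0+g_1/2)$. The function
$\epsilon_{\rm reg}=\dot\phi_{\rm ref}+g^\sharp$ is continuous on $[0,\tau]$
and takes the values $\epsilon_0$ and $\epsilon_1$ at the ends.

\subsection{Dependence on the duration}\label{duration}

The amplitudes $c_0$ and $c_1$ have a thermodynamic meaning. From
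$2gg^\sharp=\mathrm{Im}(g+\mi g^\sharp)^2
=2g_0g_1\sin\vartheta+(g_1^2+2g_0g_2)\sin2\vartheta+\dots$ and
Eq.~(\ref{psidot}), one finds
\begin{equation}\label{pohozaev}
\begin{split}
\int_0^\tau g\dot\psi\,\md t&=-\frac{\pi\tau}4g_0g_1=\frac\pi2(c_0^2-c_1^2),\\
\int_0^\tau t\,g\dot\psi\,\md t&=-\frac{\pi\tau^2}8\Big(g_0+\frac{g_1}2\Big)^2
=-\frac\pi2\tau c_1^2 .
\end{split}
\end{equation}
These are one-dimensional cases of the fractional Pohozaev identities of
Ros-Oton and Serra~\cite{rosoton}.

Let $\psi_h(t)$ be either $\psi(t-h)$ or $\psi(t/(1+h))$. In both cases
$[\psi_h]=[\psi]$. We integrate Eq.~(\ref{split}), which does not rely on
optimality, along the segment from $\psi$ to $\psi_h$. Its first term gives
$\frac\Gamma2([\psi_h]^2-[\psi]^2)=0$, and there remains
\begin{equation}\label{deform}
\W[\phi_{\rm ref}+\psi_h]-W(\tau)=-\Gamma\int\bar g_h\,(\psi_h-\psi)\,\md t,
\end{equation}
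where $\bar g_h$ is the average of $g$ over the segment. The phases on the
segment have bounded H\"older norm of exponent $\frac25>\frac13$, and tend
uniformly to $\phi$ as $h\to0$. By dominated convergence, $\bar g_h\to g$
uniformly on bounded sets. Also $(\psi_h-\psi)/h$ tends in $L^1$ to $-\dot\psi$
or $-t\dot\psi$. The derivatives of Eq.~(\ref{deform}) at $h=0$ are therefore
$\Gamma$ times the two expressions (\ref{pohozaev}).

For small $h$, the translated protocol varies only during $[h,\tau+h]$. It
still has duration $\tau$, and cannot cost less than $W(\tau)$. Hence
\begin{equation}\label{equal}
c_0^2=c_1^2\equiv c^2,\qquad g_0g_1=0 .
\end{equation}
The dilated protocol lies in $\A_{(1+h)\tau}$ for $|h|\le\frac14$.
Equation~(\ref{deform}) then gives $W((1+h)\tau)\le W(\tau)+C|h|$, locally
uniformly in $\tau>0$, so $W$ is locally Lipschitz. It also gives
$W((1+h)\tau)\le W(\tau)-\frac\pi2\Gamma c^2\tau h+o(h)$ for both signs of $h$.
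Wherever $W$ is differentiable, and thus for almost every $\tau$, every optimal
protocol obeys
\begin{equation}\label{rate}
\frac{\md W}{\md\tau}=-\frac\pi2\Gamma c^2 .
\end{equation}

To see that the singularities are really present, we show that $W$ decreases
strictly. It cannot increase, since $\A_\tau\subset\A_{\tau'}$ for
$\tau<\tau'$. Suppose that $W(\tau)=W(\tau')$. An optimal protocol for $\tau$ is
then optimal for all durations up to $\tau'$. By Eq.~(\ref{current}), $m$ and
hence $I$ are constant on $[\tau,\tau']$. For $t>\tau$ we have
\[
I(t)-M(\epsilon_1)=\int_{-\infty}^\tau k(t-t')
\big\{\sin[\phi_1(t)-\phi(t')]-\sin[\phi_1(t)-\phi_1(t')]\big\}\,\md t' .
\]
The right-hand side is analytic in the strip $|\mathrm{Im}\,t|<1$ cut along
$(-\infty,\tau]$, so it is constant throughout this domain. By the Plemelj
formula, its discontinuity across the cut is $-2\mi\sin[\phi_1(t)-\phi(t)]$,
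which must then vanish. By continuity $\phi=\phi_1$ everywhere, in contradiction
with $\epsilon_0\neq\epsilon_1$.

Let $Z$ be the set of durations for which some optimal protocol has $c=0$. By
Eq.~(\ref{rate}) and the strict decrease of $W$, it contains no interval. It is
also closed in $(0,\infty)$. Indeed, if $\tau_j\to\tau$, Eq.~(\ref{half})
provides a uniformly convergent subsequence of the corresponding optimal phases.
The limit is optimal, by Fatou's lemma and the continuity of $W$. Along the
subsequence $g$ converges uniformly, so $c_0$ and $c_1$ converge. The complement
of $Z$ is therefore open and dense.

\subsection{The short time regime}\label{short}

For $\tau\to0$ the optimal protocol can be found explicitly. We first show that
its phase is small. For $-1<t'<0$ and $\tau<t<1$ we have
$|z(\tau)-1|\le|z(t)-z(t')|+C(t-t')$. Squaring and integrating against
$\kappa(t-t')$ gives $L|z(\tau)-1|^2\le C$, so $z(\tau)\to1$.
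Equation~(\ref{compare}) and the first line of Eq.~(\ref{competitor}), with
$J=[0,\tau]$, then give $E_{[0,\tau]}\to0$. By Eq.~(\ref{holder}),
$|\phi|_{\theta_0}\to0$. Interpolation with Eq.~(\ref{half}) yields $N\to0$, and
hence $\alpha\to0$.

Equations~(\ref{inverse}) and (\ref{gbound}) with $r=\frac53$ give
$N\le C(\tau L+|\alpha|+N^3)$, and so $N\le C(\tau L+|\alpha|)$. To bound
$\alpha$ we use the condition (\ref{current}). For $t\in[0,\tau]$,
$|\Delta_s-\epsilon_0s|\le C(N+\tau)\min(1,s/\tau)^{2/5}$, while
$\Delta_s(\tau)=\epsilon_0s+\alpha$ for $s>\tau$. Consequently
\[
|\dot m|\le CL(N+\tau)\ \text{ on }[0,\tau],\qquad
I(\tau)-M(\epsilon_0)=\frac L\pi\sin\alpha+O(N+\tau).
\]
Since $I(\tau)=m(\tau)$, we get $L|\alpha|\le C(N+\tau)\le C(\tau L+|\alpha|)$.
Thus $\alpha=O(\tau)$ and $N=O(\tau L)$.

The right-hand side of Eq.~(\ref{gbound}) is now bounded. Hence
$g^\sharp=O(1)$ and $g_0=(\epsilon_1-\epsilon_0)L/\pi+O(1)$. For small $\tau$
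this is nonzero, and Eq.~(\ref{equal}) forces $g_1=0$. Every optimal protocol
therefore has the form
\begin{equation}\label{fastprotocol}
\epsilon(t)=\frac{\epsilon_1-\epsilon_0}{2\pi}\Big[\ln\frac1\tau+O(1)\Big]
\frac{\tau-2t}{\sqrt{t(\tau-t)}}+O(1),
\end{equation}
uniformly in $0<t<\tau$. Equation~(\ref{W1}) and the bound on $\dot m$ show that
$W\to W_q$. Integrating Eq.~(\ref{rate}) with $c^2=\tau g_0^2/4$, we arrive at
\begin{equation}\label{fastwork}
W(\tau)=W_q-\frac{\Gamma(\epsilon_1-\epsilon_0)^2}{16\pi}\,\tau^2
\Big[\ln^2\frac1\tau+O\Big(\ln\frac1\tau\Big)\Big].
\end{equation}
For comparison, suppose that $|\epsilon|$ stays below a bound independent of
$\tau$. Then $|\Delta_s-\epsilon_0s|\le C\min(s,\tau)$ and $\dot p=O(\tau L)$ on
$[0,\tau]$, so that $\W=W_q+O(\tau^2L)$.

\subsection{The weak coupling regime}\label{weak}

Finally, let $\Gamma\to0$ with $\Gamma\tau$, $\epsilon_0$ and $\epsilon_1$
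fixed. Constants now depend only on these three numbers. We mark the master
equation solution of Ref.~\cite{eklv} by a star, and denote its work by $W_*$.
On $[0,\tau]$, between its two jumps, it is a smooth function of $\Gamma t$.
With $q_*=f(\epsilon_*)$ it obeys $\dot p_*=\Gamma(q_*-p_*)$ and
$p_*(0)=f(\epsilon_0)$. Its Euler--Lagrange equation, final condition and first
integral can be written as
\begin{equation}\label{star}
\begin{gathered}
\lambda_*\equiv\epsilon_*-\frac{q_*-p_*}{q_*(1-q_*)},\qquad
\dot\lambda_*=\Gamma(\lambda_*-\epsilon_*),\qquad\lambda_*(\tau)=\epsilon_1,\\
K=\frac{(q_*-p_*)^2}{q_*(1-q_*)} .
\end{gathered}
\end{equation}

If this protocol is applied to the exact model, then for $0<t<\tau$ we have
$|\Delta_s-\epsilon_*(t)s|\le C\Gamma s^2+Cs\,\mathbf 1_{s>t}$. With
Eq.~(\ref{Mf}) this gives $\int_0^\tau|I-\frac12+q_*|\,\md t\le C$. Hence
$p-p_*=O(\Gamma)$ and $W\le W_*+C\Gamma$.

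The opposite inequality must cover protocols of any speed. Consider any protocol
with $\W\le W_q$. Let $\eta(p)=\ln[(1-p)/p]$, and define
\[
\rho=\lambda_*-\eta(p_*),\qquad\nu=\eta(p)+\rho,\qquad
G(p,\nu)=\min_{0<q<1}[\nu-\eta(q)](q-p),
\]
where $p(t)$ is the exact occupation and $\rho$ is continued by constants
outside $[0,\tau]$. The function being minimized has a positive second
derivative and diverges at both ends, so $G$ is smooth. By Eq.~(\ref{Mf}),
\begin{equation}\label{symbol}
(\omega-y_2)[M(\omega)-y_1]\ge G(\tfrac12-y_1,y_2)-C\Gamma
\end{equation}
for all $\omega$, provided $|y_1|<\frac12$ and $y_2$ is bounded.

We apply this inequality along the curve $Y=(m,\nu)$, in the spirit of the wave
packet proof of the sharp G{\aa}rding inequality~\cite{cordoba}. By
Eqs.~(\ref{pauli}), (\ref{IB}) and (\ref{apriori}), on $[-1,\tau+1]$ we have
\begin{equation}\label{slow}
\|\dot Y\|_2^2\le C\Gamma,\qquad\|\dot Y\|_1\le C .
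\end{equation}
Let $\Theta\ge0$ be a smooth radial function supported in the unit disk, with
$\int\Theta^2=1$. For $y\in\mathbb R^2$ set
$\chi_y(t)=\zeta(t)\,\Gamma^{-1/2}\Theta\big((y-Y(t))/\sqrt\Gamma\big)$. Marking
values at time $t-s$ by a prime, we have by symmetry
\[
\int\chi_y\chi_y'\,\md^2y=\zeta\zeta'R,\qquad
\int y\,\chi_y\chi_y'\,\md^2y=\zeta\zeta'R\,\frac{Y+Y'}2,
\]
where $1-C|Y-Y'|^2/\Gamma\le R\le1$. Multiply Eq.~(\ref{symbol}) by
$|\widehat{\chi_yz}|^2$ and integrate over $\omega$ and $y$. The terms are as
follows.

(i) By Eq.~(\ref{D}), the term $\omega M$ gives at most
$\E+\int D[\chi_y]\,\md^2y$. Since $\omega M\le C\omega^2$, the last integral is
at most $C(1+\|\dot Y\|_2^2/\Gamma)\le C$.

(ii) The terms $-y_1\omega+y_1y_2$ give exactly
$\int\zeta^2m(\nu-\dot\phi)\,\md t$.

(iii) The term $-y_2M$ gives
$-\frac12\int\md t\int_0^\infty k\,\zeta\zeta'R\,(\nu+\nu')\sin\Delta_s\,\md s$.
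This differs from $-\int\zeta^2\nu I\,\md t$ by at most
$C\int_0^\infty k\,(s+s\|\dot Y\|_1+s^2\|\dot Y\|_2^2/\Gamma)\,\md s$, which is
bounded by Eq.~(\ref{slow}).

(iv) By Taylor's formula, the right-hand side gives at least
$\int\zeta^2G(p,\nu)\,\md t-C\Gamma(\tau+2)$.

The intervals $[-1,0]$ and $[\tau,\tau+1]$ contribute bounded amounts to
(ii)--(iv), because $|I|\le C(1+|\ln(t-\tau)|)$ on the latter. For the same
reason $p(\tau+1)=p(\tau)+O(\Gamma)$. Using Eq.~(\ref{W2}) with $t_1=\tau+1$,
together with $A\ge0$ and $\Gamma(m-I)=\dot p$, we obtain
\begin{equation}\label{lower}
\W\ge\epsilon_1p(\tau)-\epsilon_0p_0
+\int_0^\tau[\Gamma G(p,\nu)-\nu\dot p]\,\md t-C\Gamma .
\end{equation}

It remains to bound $G$. The function
\[
[\eta(p)-\eta(q)](q-p)+\rho\,(q-p)+\Gamma^{-1}\dot\rho\,(p-p_*)
\]
is jointly convex in $(p,q)$, since its first term is a sum of two relative
entropies. By Eq.~(\ref{star}) it is stationary at $(p_*,q_*)$, where it equals
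$-K$. Hence $\Gamma G(p,\nu)\ge-\Gamma K-\dot\rho\,(p-p_*)$. With the binary
entropy $S(p)$, for which $S'=\eta$, Eq.~(\ref{lower}) becomes
\[
\W\ge\epsilon_1p(\tau)-\epsilon_0p_0-\big[S(p)+\rho p\big]_0^\tau
+\int_0^\tau\dot\rho\,p_*\,\md t-\Gamma K\tau-C\Gamma .
\]
The right-hand side is convex in $p(\tau)$ and, since
$\lambda_*(\tau)=\epsilon_1$, smallest at $p_*(\tau)$. Also
$p_0=p_*(0)+O(\Gamma)$. For $p=p_*$ it equals $W_*-C\Gamma$, because
$(\lambda_*-\epsilon_*)\dot p_*=-\Gamma K$. We conclude that
\begin{equation}\label{weakresult}
|W-W_*|\le C\Gamma .
\end{equation}

\section{Results}\label{results}

We collect what has been proved, restoring $\hbar$ and $k_BT$. The first two
statements hold for all $\Gamma>0$, $T>0$ and $\epsilon_0\neq\epsilon_1$.

First, for every $\tau>0$ the minimum work is attained. Every optimal protocol
solves Eq.~(\ref{EL}), ends with zero current, and has the form (\ref{shape}).
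It is continuous for $0<t<\tau$, and near the two ends
\begin{equation}
\epsilon(t)=\epsilon_0+\frac{c_0}{\sqrt t}+o(1),\qquad
\epsilon(t)=\epsilon_1+\frac{c_1}{\sqrt{\tau-t}}+o(1),\qquad|c_0|=|c_1|=c .
\end{equation}
A protocol with a finite jump is therefore never optimal, however weak the
coupling.

Second, the minimum work is a strictly decreasing, locally Lipschitz function
of the duration, and for almost every $\tau$,
\begin{equation}\label{law}
\frac{\md W}{\md\tau}=-\frac{\pi\Gamma}{2\hbar}\,c^2 .
\end{equation}
Neither the temperature nor the energies $\epsilon_0$, $\epsilon_1$ appear in
this relation. For an open dense set of durations, which includes all
sufficiently short ones, $c\neq0$ for every optimal protocol.

Third, for $\hbar\Gamma/k_BT\to0$ at fixed $\Gamma\tau$ and
$\epsilon_{0,1}/k_BT$, the minimum work is that of Ref.~\cite{eklv} up to an
error $O(\hbar\Gamma)$. No protocol, however fast or large, gains more than this
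from quantum coherence. The conserved quantity $K$ in Eq.~(\ref{star}) gives the
slope $\md W_*/\md\tau=-\Gamma k_BTK$. By Eq.~(\ref{law}), the average of $c^2$
over any fixed range of $\Gamma\tau$ thus tends to the average of
$2\hbar k_BTK/\pi$. The constant that sets the size of the jumps in the master
equation also sets the strength of the exact singularities.

Fourth, for $\tau\to0$ at any fixed coupling, the optimal protocol is given by
Eq.~(\ref{fastprotocol}). To leading order its phase is a half ellipse,
proportional to $\sqrt{t(\tau-t)}$. A level that is to be raised first
overshoots its target, then sweeps downward past its starting point, and only
then returns to $\epsilon_1$. The work saved relative to a sudden quench is
\begin{equation}
W_q-W=\frac{\Gamma(\epsilon_1-\epsilon_0)^2\tau^2}{16\pi\hbar}
\Big[\ln^2\frac{\hbar}{k_BT\tau}+O\Big(\ln\frac{\hbar}{k_BT\tau}\Big)\Big].
\end{equation}
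The master equation instead predicts a saving linear in $\tau$, achieved by two
jumps and a plateau~\cite{eklv,rapid}. In the exact model that protocol, like
any other of bounded amplitude, realizes a fraction $O(1/|\ln\tau|)$ of the
possible saving.

\section{Discussion}\label{discussion}

The exponent $\frac12$ has a simple heuristic explanation. Suppose that the
level oscillates with a small amplitude $a$ at a frequency $\omega$ above all
other scales. According to the master equation, the dissipated power does not
depend on $\omega$. In the exact model a tunneling electron absorbs a quantum
$\hbar\omega$ with a probability of order $(a/\hbar\omega)^2$, so the power is
of order $\Gamma a^2/\hbar\omega$. Sharp features are thus cheaper than the
master equation suggests. Impulses nevertheless remain too expensive, since a
discontinuity of $z$ makes $\E$ diverge. The optimum lies between a jump and an
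impulse. Its phase opens as $\sqrt t$, like a crack in an elastic solid, and
Eq.~(\ref{law}) is the counterpart of Irwin's relation between the energy
released by a crack and the square of its stress intensity~\cite{irwin}.

Several questions are left open. We have no closed solution of Eq.~(\ref{EL}) at
intermediate times and couplings, and we have not shown that the optimal
protocol is unique. Nor have we excluded a closed, nowhere dense set of
durations for which $c$ vanishes and the optimum is continuous.

Lastly, the divergences belong to a model with one level and an infinitely wide
band. In a real dot they must be cut off below the bandwidth and the level
spacing. The value $W(\tau)$ does not depend on realizing them exactly. As shown
in Section~\ref{general}, it is the limit of the minimum work under the
constraint $|\epsilon|\le\Lambda$ as $\Lambda$ grows, and along a subsequence
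the constrained optimal phases converge uniformly to one of the optima described
here.

\begin{thebibliography}{99}
\bibitem{ftt} B. Andresen, P. Salamon and R. S. Berry, Phys. Today
\textbf{37}(9), 62 (1984).
\bibitem{schmiedl} T. Schmiedl and U. Seifert, Phys. Rev. Lett. \textbf{98},
108301 (2007).
\bibitem{gomez} A. Gomez-Marin, T. Schmiedl and U. Seifert, J. Chem. Phys.
\textbf{129}, 024114 (2008).
\bibitem{blaber} S. Blaber, M. D. Louwerse and D. A. Sivak, Phys. Rev. E
\textbf{104}, L022101 (2021).
\bibitem{rapid} A. Rolandi, M. Perarnau-Llobet and H. J. D. Miller,
arXiv:2212.03927.
\bibitem{eklv} M. Esposito, R. Kawai, K. Lindenberg and C. Van den Broeck, EPL
\textbf{89}, 20003 (2010); arXiv:0909.3618.
\bibitem{solon} A. P. Solon and J. M. Horowitz, Phys. Rev. Lett. \textbf{120},
180605 (2018).
\bibitem{kurokawa} Y. Kurokawa and Y. Hasegawa, arXiv:2602.01688.
\bibitem{effective} A. Rolandi, arXiv:2508.19341.
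\bibitem{rolandi} A. Rolandi and M. Perarnau-Llobet, Quantum \textbf{7}, 1161
(2023).
\bibitem{naze} P. Naz\'e, arXiv:2305.08597.
\bibitem{xia} S. Xia, A. Nazir and H. J. D. Miller, arXiv:2610.01248.
\bibitem{tokieda} M. Tokieda, arXiv:2511.15084.
\bibitem{jauho} A.-P. Jauho, N. S. Wingreen and Y. Meir, Phys. Rev. B
\textbf{50}, 5528 (1994).
\bibitem{levitov} L. S. Levitov, H. Lee and G. B. Lesovik, J. Math. Phys.
\textbf{37}, 4845 (1996).
\bibitem{dalio} F. Da Lio and T. Rivi\`ere, Anal. PDE \textbf{4}, 149 (2011).
\bibitem{hyder} A. Hyder and L. Martinazzi, arXiv:2607.20016.
\bibitem{campanato} S. Campanato, Ann. Scuola Norm. Sup. Pisa \textbf{17}, 175
(1963).
\bibitem{tricomi} F. G. Tricomi, \emph{Integral Equations} (Interscience, New
York, 1957); S. Okada and D. Elliott, Math. Nachr. \textbf{153}, 43 (1991).
\bibitem{zygmund} A. Zygmund, \emph{Trigonometric Series}, Vol.~I (Cambridge
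University Press, 1959), Chap.~III.
\bibitem{rosoton} X. Ros-Oton and J. Serra, Arch. Ration. Mech. Anal.
\textbf{213}, 587 (2014).
\bibitem{cordoba} A. C\'ordoba and C. Fefferman, Commun. Partial Differ. Equ.
\textbf{3}, 979 (1978).
\bibitem{irwin} G. R. Irwin, J. Appl. Mech. \textbf{24}, 361 (1957).
\end{thebibliography}

\end{document}
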